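# Multiscaling in Fragmentation with Arbitrary Crack Orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fragmentation of a convex body by flat cracks with an arbitrary distribution of orientations. Exact multiscaling exponents were known for rectangular fragments, while isotropic cracks were thought to produce a single length scale. We prove that simple scaling of the length fails for every orientation distribution in every dimension $d\ge2$. In two dimensions we find all the exponents when some direction has positive probability; they depend only on the largest such probability. For isotropic cracks the length distribution has an algebraic tail with exponent $d(2d-1)/(d-1)$. The longest fragment has length of order $t^{-1/(2d-1)}$, far above the typical length $t^{-1/d}$.

## I. Introduction

Repeated cracking of a plate or a rock produces fragments that differ in both size and shape. When only the size matters, the basic description is the random scission model [1],
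$$\frac{\partial P(x,t)}{\partial t}=-xP(x,t)+2\int_x^\infty P(y,t)\,dy, \tag{1}$$
whose long-time behavior involves the single scale $1/t$.

Shape changes this picture. Krapivsky and Ben-Naim [2] solved a model in which boxes are cut parallel to their faces. They found that the moments of the length decay with a nonlinear spectrum of exponents. Related rectangular models were solved in [3–6], and exponents of the same kind govern partial match queries in search trees [7,8]. These solutions rest on moment equations that close because every fragment is a box.

Ref. [2] also simulated a planar model with one isotropic crack per event. The mean side length decayed as $t^{-1/2}$, and the authors concluded that this model has only one length scale. The model is one of Cowan's cell division processes [9], for which the volume distribution is known [9,10]. Recent simulations by Vazquez [11] show slivers, and a longest distance between crack junctions that grows relative to the typical size. To our knowledge, the length exponents have not been determined for fragments of general shape.

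In this paper we allow any convex initial body and any distribution of orientations, with one crack per event. In Section II we show that simple scaling always fails, and we develop three estimates that replace the moment equations. In Section III we obtain the exponents in two dimensions. In Section IV we treat isotropic cracks in all dimensions. In the plane, the result confirms the decay $t^{-1/2}$ of the mean length, but scaling breaks down at the sixth moment and a second scale $t^{-1/3}$ appears.

## II. Cracks of Arbitrary Orientation

Let $K\subset\mathbb R^d$, $d\ge2$, be a convex body of unit volume. Each fragment $C$ breaks independently at a rate equal to its volume $V$. The crack is a hyperplane through a uniform point of $C$. Its unit normal is drawn independently from a distribution $\nu$, symmetric under $u\to-u$. The *length* $L$ of a fragment is its diameter, and $G=L^d/V$ measures its elongation. For $n>0$ define
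$$M_n(t)=E\sum_{C\text{ present at }t}L(C)^n,\qquad \langle L^n\rangle=\frac{M_n}{M_0}=t^{-\zeta(n)+o(1)}. \tag{2}$$
Simple scaling means $\zeta(n)=n/d$.

Throughout, $t$ is large. We write $f\lesssim g$ for $f\le cg$, and $f\asymp g$ if both bounds hold. Constants may depend on $d$, $\nu$, $K$ and the exponents, but not on $t$ or on the fragment considered.

We use John's theorem and the Blaschke selection theorem [12] in the following form. A convex body contains an ellipsoid of maximal volume, and lies inside the concentric copy enlarged $d$ times. The bodies whose John ellipsoid is the unit ball form a compact set.

Let $C(u,v)$ be the cap of $C$ in direction $u$ with volume fraction $v$. For any $u$, a hyperplane through a uniform point cuts off a uniformly distributed fraction. The volumes therefore obey Eq. (1) exactly [9,10]: in time $t$, a fragment of volume $V$ splits like an interval of length $V$ cut by a Poisson process of intensity $t$. In particular $M_0=1+t$.

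**Theorem 1.** *For every $K$ and $\nu$,*
$$\langle L^n\rangle\gtrsim\max\left(t^{-n/d},\,t^{-d-1}\right). \tag{3}$$
*Hence simple scaling fails for $n>d(d+1)$.*

*Proof.* Of order $t$ fragments have $V\ge1/t$, and $L\gtrsim V^{1/d}$. This gives the first bound.

For the second, let the first crack pass near a fixed interior point of $K$. It creates a fragment with $V\gtrsim1$ having a face of diameter $\gtrsim1$ and outer normal $u'$. Let the next crack in this fragment have a normal $u$ with $|u-u'|\le1/t$. The smallest cap in direction $u$ that contains the face has depth $\lesssim1/t$, so its volume is at most $c_1/t$.

With probability $\gtrsim1/t$ the crack cuts off a cap of volume between $c_1/t$ and $2c_1/t$, and this cap contains the face. With probability $\gtrsim1$ both cracks occur before time 1 and the cap survives until time $t$. Thus
$$M_n(t)\gtrsim t^{-1}P(|u-u'|\le1/t), \tag{4}$$
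where $u,u'$ are independent with law $\nu$. Divide the sphere into $O(t^{d-1})$ sets of diameter at most $1/t$. By the Cauchy–Schwarz inequality, the last probability is $\gtrsim t^{1-d}$. ∎

For upper bounds we follow a tagged fragment, a standard device [13]. Let $\xi$ be a uniform point of $K$, and let $C_m$ be the fragment of generation $m$ containing it. Then $C_{m+1}=C_m(u,v)$, where $u$ has law $\nu$ and $v$ is independent with density $2v$. Writing $V_m=V(C_m)$, and similarly for other quantities,
$$E\sum_{C\text{ in generation }m}f(C)=E\left[f(C_m)/V_m\right]. \tag{5}$$
Given the chain $(C_m)$, the lifetimes $\tau_m$ are independent exponential variables with rates $V_m$. The first lemma converts generations into time.

**Lemma 1.** *Let $\varphi(y)=\min(y,y^4)$. For nondecreasing $F\ge0$,*
$$E\sum_{C\text{ present at }t}F(L)\lesssim t\sum_mE\left[F(L_m)\,\varphi\!\left(\frac1{tV_m}\right)\right]. \tag{6}$$
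*If $S=\sum_mE[L_m^nV_m^{-1-\beta}]$ is finite for some $-1\le\beta\le3$, then $M_n\lesssim t^{-\beta}$.*

*Proof.* The left side of (6) is $\sum_mE[F(L_m)/V_m;\ C_m\text{ present at }t]$. The terms with $V_m\le1/t$ already have the required form.

In the other terms $1/V_m<t$. Put $a_k=1/[(k+1)(k+2)]$, so that $\sum_{k\ge0}a_k=1$. If $C_m$ is present at time $t$, then $\tau_{m-k}>a_kt$ for some $k\le m$. Set $i=m-k$. Markov's inequality gives $P(V_{i+k}>1/t\mid C_i)\le tV_i(2/3)^k$. These terms therefore sum to at most
$$t\sum_{i,k}(2/3)^kE\left[F(L_i)\,tV_i\,e^{-a_ktV_i};\ tV_i>1\right].$$
Now use $ye^{-a_ky}\lesssim a_k^{-5}y^{-4}$ and sum over $k$.

For $\beta\ge0$ the last claim follows from $\varphi(y)\le y^{1+\beta}$. For $\beta<0$, every fragment other than $K$ has a parent that broke before time $t$. A parent of volume $V$ does so with probability at most $\min(1,tV)\le(tV)^{-\beta}$. Hence $M_n\le L(K)^n+2t^{-\beta}S$. ∎

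The second lemma is a form of the Foster–Lyapunov drift criterion [14].

**Lemma 2.** *Let $W\ge0$ be a finite function of the state of a Markov chain $Z_m$, with $E_zW(Z_1)\le c_0W(z)$ for all $z$. Suppose there are $c_1<1$ and $k_0$ such that, for each $z$ outside a set $B$, some $1\le k\le k_0$ satisfies $E_zW(Z_k)\le c_1W(z)$. Then*
$$\sum_mEW(Z_m)\lesssim W(Z_0)+\sum_mE[W(Z_m);\ Z_m\in B],$$
*with a constant depending only on $c_0,c_1,k_0$.*

*Proof.* Observe the chain after one step when it is in $B$, and after the smallest admissible $k$ otherwise. Let $x_i$ be the mean of $W$ at the $i$th observation, and $y_i$ the part of this mean coming from $B$. Then $x_{i+1}\le c_1x_i+c_0y_i$. Sum over $i$. The steps between observations $i$ and $i+1$ contribute $\lesssim x_i$. ∎

The third lemma describes a single crack. For a cap $C(u,v)$, let $\ell$ be its length divided by $L(C)$. Let $\delta$ be its depth divided by the width of $C$ in direction $u$. Part (ii) says that few directions give long, shallow caps, in the spirit of [15].

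**Lemma 3.** *(i) Every cap satisfies*
$$\delta\le\ell,\qquad\delta^d\le v\le d\delta,\qquad v\gtrsim\ell\,\delta^{d-1}. \tag{7}$$
*(ii) Suppose $\nu$ gives mass $\lesssim\varrho^s$ to every ball of radius $\varrho$, with $s\ge d-2$. Let $U(a,\lambda)$ be the set of directions in which the cap of depth $aL$ has length at least $\lambda L$. Then, for $\lambda\le1$,*
$$\nu\big(U(a,\lambda)\big)\lesssim\lambda^{-1}(a/\lambda)^{s+2-d}. \tag{8}$$

*Proof.* (i) The cap contains a translate of $\delta C$, and its complement contains a translate of $(1-\delta)C$. This proves the first two statements. The cap also contains a segment of length $\ell L$, and hence half the Minkowski sum of this segment and the copy of $\delta C$. The projection of $C$ along the segment has $(d-1)$-volume at least $V/L$. Thus $v\ge2^{-d}\ell\delta^{d-1}$.

(ii) Take $L=1$ and $0\in C$. The support function $h(w)=\max_{z\in C}\langle z,w\rangle$ is convex, so its Laplacian is a positive measure $\mu$. Let $m_u(\varrho)$ be the mean of $h$ over the sphere of radius $\varrho$ about $u$. This is a convex function of $\varrho$. By Gauss's theorem, the closed ball has $\mu$-mass equal to a constant times $\varrho^{d-1}m_u'(\varrho+)$.

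If $u\in U$, the cap contains points $y,z$ with $|y-z|\ge\lambda$, and
$$h(u+w)\ge h(u)-a+\max(\langle y,w\rangle,\langle z,w\rangle).$$
Averaging gives $m_u(\varrho)-h(u)\ge c\lambda\varrho-a$. Choose $\varrho=2a/(c\lambda)$. We may assume $\varrho\le1/2$, since otherwise (8) is trivial. By convexity $m_u'(\varrho+)\ge c\lambda/2$, so the ball has mass $\gtrsim\lambda\varrho^{d-1}$.

On the other hand, $m_0$ is linear with slope at most 1. The shell $\big||w|-1\big|\le\varrho$ therefore has mass $\lesssim\varrho$. A maximal disjoint family of these balls has $\lesssim\lambda^{-1}\varrho^{2-d}$ members, and the doubled balls cover $U$. ∎

Below, $\ell\approx\lambda$ means $\lambda<\ell\le2\lambda$ with $\lambda\in\{1/2,1/4,\dots\}$.

## III. Fragmentation in Two Dimensions

Let $p$ be the largest probability carried by a single crack direction. Call $\nu$ *regular with exponent* $s\in(0,1]$ if arcs of length $w$ have mass $\lesssim w^s$ and $P(|u-u'|\le w)\gtrsim w^s$ for $w\le1$. Every bounded density is regular with $s=1$. The uniform measure on a middle-third Cantor set of angles is regular with $s=\ln2/\ln3$.

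**Theorem 2.** *Let $d=2$, and let $K$ be any convex body.*

*(a) If $0<p<1$, then*
$$\zeta(n)=\min\left\{\frac n2,\ 1+\frac n2-\sqrt{\left(\frac n2-1\right)^2+2pn}\right\}. \tag{9}$$
*(b) If $\nu$ is regular with exponent $s$, then $\zeta(n)=\min\{n/2,\ 2+s\}$.*

*(c) If $p=0$, then $\zeta(n)=n/2$ for $n\le4$.*

In case (a), simple scaling holds exactly for $n\le4-8p$. The mean length is thus anomalous if and only if $p>3/8$. For $p=1/2$ we get $M_1=t^{(\sqrt5-1)/2+o(1)}$, the exponent known for rectangles in relaxed $k$-d trees [8]. Adding any small fraction of aligned cracks to the isotropic model lowers the threshold from 6 to below 4.

Eq. (9) comes from rectangles. If a rectangle is cut horizontally with probability $p$ and vertically otherwise, the mean sum of $(\text{horizontal side})^nV^{-\beta}$ is multiplied by
$$\Lambda_p(\beta)=\frac{2p}{1-\beta}+\frac{2(1-p)}{1+n-\beta}.$$
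The root of $\Lambda_p=1$ below 1 is $\beta_p=n/2-\sqrt{(n/2-1)^2+2pn}$. It lies in $(-1,1)$, and Eq. (9) reads $\zeta=1+\min(n/2-1,\beta_p)$.

### Upper bounds

Fix $-1<\beta<n/2-1$. Assume also $\beta<\beta_p$ in case (a), $\beta<1+s$ in case (b), and $\beta<1$ in case (c). Put $W=L^nV^{-1-\beta}$. By Lemma 1 it suffices to prove $\sum_mEW_m<\infty$. Let $\omega_m=W_m/W_0$ for a chain started from an arbitrary body.

*Step 1: one crack.* We claim that $E\omega_1=E[\ell^nv^{-1-\beta}]$ is bounded uniformly in the body. This is clear for $\beta<1$.

If $\beta\ge1$, we are in case (b) with $n>4$. Given $v$, the event $\ell\approx\lambda$ forces $\delta\lesssim v/\lambda$ by (7). By (8) it has probability $\lesssim\lambda^{-1-2s}v^s$. Hence
$$E\omega_1\lesssim\sum_\lambda\lambda^{n-1-2s}\int_0^1v^{s-\beta}dv<\infty.$$
The conditions on the exponents are strict, so a slightly higher power of $\omega_1$ also has bounded mean. For each $m$, the variables $\omega_m$ are therefore uniformly integrable over all starting bodies.

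*Step 2: thin fragments.* We claim there are $G_*$ and $m_0$ such that every body with $G\ge G_*$ has $E\omega_m\le1/2$ for some $m\le m_0$. If not, there are bodies $C^j$ with $G\to\infty$ and $E\omega_m>1/2$ for all $m\le j$.

Map the John ellipse of $C^j$ to the unit disc, with its long axis horizontal. Along a subsequence the images converge to a convex body, and the original long axes converge to a direction $e$. The image of every crack direction other than $e$ tends to the vertical. The image of $e$ converges along a further subsequence. If its limit is not vertical, a vertical shear makes it horizontal. Ratios of lengths converge to ratios of horizontal extents.

In the limit, cracks are horizontal with some probability $q\le p$ and vertical otherwise, and $L$ means horizontal extent. By Step 1, $E\omega_m$ converges to its value for this process. We reach a contradiction once we show that $E\omega_m\to0$ for this process.

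*Step 3: two directions.* A vertical crack has $\ell=\delta$, so $\ell^2\le v$. If $q=0$, each step multiplies $W$ by at most $v^{n/2-1-\beta}$, and we are done. Let $q>0$. Then $\beta<1$ and $\Lambda_q\le\Lambda_p<1$.

Let $H$ be the height of a fragment, and let $B$ be the set of fragments with $V<(1-\eta)LH$. Outside $B$, a vertical crack has $|\ell-v|\le\eta$, while a horizontal crack always has $\ell\le1$. So outside $B$ we have $E\omega_1\le\Lambda_q+o(1)$ as $\eta\to0$. Fix $\eta$ so that this bound is below 1. By Lemma 2 and Eq. (5), it remains to show that $\sum_mEY_m<\infty$, where $Y_m$ is the sum of $L^nV^{-\beta}$ over the fragments of generation $m$ in $B$.

Each fragment is the intersection of the starting body with the fragment's own bounding rectangle. For a fragment in $B$, the vertical chord is shorter than $H$ on a set of abscissae of measure at least $\eta L$. At each such abscissa the fragment contains the top or the bottom point of the starting body. Thus $\sum_BL\lesssim1$ in every generation, and likewise $\sum_BH\lesssim1$.

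Suppose $\beta<0$, and take $\epsilon=\min(-\beta,1/2)$. Since $V\le LH$ and $n-2\beta>2$,
$$L^nV^{-\beta}\le(L+H)^{n-2\beta-2\epsilon}V^\epsilon\lesssim(L+H)V^\epsilon.$$
Hence $Y_m\lesssim(\sum V^2)^{\epsilon/2}$, with the sum over generation $m$. By Jensen's inequality, $EY_m\lesssim(2/3)^{m\epsilon/2}$.

Suppose $\beta\ge0$. Then $Y_m$ is at most $\eta^{-1}$ times the integral, over the abscissae of the top and bottom points $z$, of $L^{n-1}V^{-\beta}$ for the fragment containing $z$. We show that for fixed $z$ the mean of this quantity shrinks by a constant factor in each generation.

A horizontal crack multiplies the mean by at most
$$\int_y^1v^{-\beta}dv+\int_{1-y}^1v^{-\beta}dv\le\frac1{1-\beta},$$
where $y$ is the fraction of the area below $z$.

A vertical crack multiplies the quantity by $\ell^{n-1}v^{-\beta}\le\ell^k$, where $k=n-1-2\beta>1$. The relative position $y$ of the crack has a concave density on $[0,1]$. So $\max(y,1-y)$, which bounds $\ell$, has a nonincreasing density on $[1/2,1]$. This gives
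$$E\ell^k\le2\int_{1/2}^1y^k\,dy\le\int_0^13y^{k+2}\,dy=\frac3{k+3}.$$
For the second inequality, note that $3y^2-2\cdot\mathbf 1_{y>1/2}$ is orthogonal to linear functions on $[0,1]$ and has the sign pattern $+,-,+$. Its integral against the convex function $y^k$ is therefore nonnegative.

Finally, $1+n-\beta<k+3$, so $\Lambda_q<1$ implies
$$\frac q{1-\beta}+\frac{3(1-q)}{k+3}<\frac12+\frac{2(1-q)}{k+3}<1.$$
Thus $EY_m$ decays geometrically, and the claim of Step 2 follows.

*Step 4: summation.* Apply Lemma 2 to the original chain with $B=\{G<G_*\}$. On this set $W\lesssim V^{n/2-1-\beta}$. The exponent is positive, so the means are summable over $m$.

### Lower bounds

Eqs. (3) and (4) complete cases (b) and (c), and case (a) for $n\le4-8p$. Let $n>\max(0,4-8p)$ and $\beta=\beta_p$. Take the direction of probability $p$ to be horizontal.

First consider the ideal rectangle process. Weight each line of descent by $\ell^nv^{-\beta}$, where $\ell$ and $v$ are its total ratios. Since $\Lambda_p=1$, this makes the steps independent and identically distributed. A step retaining the fraction $y$ has density $2py^{-\beta}$ if it is horizontal, and $2(1-p)y^{n-\beta}$ if it is vertical. The two types contribute
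$$a_1=\frac{2p}{(1-\beta)^2},\qquad a_2=\frac{2(1-p)}{(1+n-\beta)^2}$$
to the mean $a=a_1+a_2$ of $-\ln y$.

Differentiating $\Lambda_p=1$ gives $d\beta_p/dn=a_2/a$. The explicit formula for $\beta_p$ shows that this derivative is below $1/2$ in our range. Hence $a_1>a_2$, and the weighted rectangles become ever thinner.

Fix a small $\epsilon>0$. By the law of large numbers, for large $k$ there is a set of $k$-step lines of descent, of weight at least $1/2$, on which $|\ln v+ka|<\epsilon k$ and $\ell^2/v>2$. We can also require all the fractions $y$ to lie in a compact subinterval of $(0,1)$. Since $|\beta|<1$, these lines satisfy $E\sum\ell^n\ge\frac12e^{-k(a\beta+\epsilon)}$.

Now return to the true process. Call a crack *steep* if its angle with the horizontal exceeds a threshold, chosen so that steep cracks have probability at least $2^{-1/k}(1-p)$. Let $\mathcal T$ consist of the trapezoids with two horizontal sides, two steep sides, and $L/H\ge A$.

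As $A\to\infty$ these trapezoids, rescaled to unit length and height, converge uniformly to a square, and steep cracks become vertical. The area fractions are uniform in both processes. So for large $A$, each selected line of descent, realized with horizontal and steep cracks, leads from $\mathcal T$ into $\mathcal T$ with at least half the ideal value of $\ell^n$. If $e^{\epsilon k}\ge8$, these descendants satisfy
$$E\sum\ell^n\ge e^{-k(a\beta+2\epsilon)}.$$

With positive probability, two steep cracks and two close horizontal cracks produce a member of $\mathcal T$ before time 1. Iterate the construction $j=\lfloor\ln t/k(a+2\epsilon)\rfloor$ times. We obtain disjoint fragments with
$$E\sum L^n\ge t^{-\beta-O(\epsilon)},\qquad t^{-(a+\epsilon)/(a+2\epsilon)}\lesssim V\le t^{-1+O(\epsilon)}.$$
The birth time of each is a sum of $O(\ln t)$ lifetimes and has mean $o(t)$. So with probability at least $1/4$ it is born before time $t$ and has at most $2+2tV=t^{O(\epsilon)}$ pieces at time $t$. One of these pieces has length at least $Lt^{-O(\epsilon)}$. Hence $M_n\ge t^{-\beta_p-O(\epsilon)}$, which proves Theorem 2. ∎

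## IV. Isotropic Fragmentation

We now take any $d\ge2$ and assume that $\nu$ has a continuous density, as it does for isotropic cracks. Let $N(x,t)$ be the mean number of fragments of length at least $x$, and put
$$\gamma=\frac{2d-1}{d-1}.$$

**Theorem 3.** *For every convex body $K$ there is $x_0>0$ such that*
$$N(x,t)\asymp t\,(tx^d)^{-\gamma}\qquad\text{for } t^{-1/d}\le x\le x_0. \tag{10}$$
*The upper bound holds for all $x>0$. Consequently,*
$$\langle L^n\rangle\asymp\begin{cases}t^{-n/d},&n<d\gamma,\\ t^{-\gamma}\ln t,&n=d\gamma,\\ t^{-\gamma},&n>d\gamma.\end{cases} \tag{11}$$
*The largest length $L_{\max}(t)$ is of order $t^{-1/(2d-1)}$ in probability: both $t^{1/(2d-1)}L_{\max}$ and its reciprocal are tight.*

The threshold $d\gamma$ is 6 in two dimensions and $15/2$ in three. The tail is produced by needles, formed when a crack shaves off an existing edge.

### Upper bound

Let $w_1\ge\dots\ge w_d$ be the semi-axes of the John ellipsoid of a fragment, and let $r$ be its inradius. Then $L\asymp w_1$, $r\asymp w_d$ and $V\asymp\prod w_i$. Define
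$$R=L/r,\qquad\Psi=G^2R,\qquad\rho=w_2/w_1,$$
and fix the constants
$$\kappa=\frac1{(d-1)(2d-1)},\qquad\theta=1-\frac\kappa2,\qquad b=\frac\kappa4.$$
We first bound a moment of $\Psi$, and then use it to obtain the sharp tail.

*Step 1: one crack.* Start the chain from an arbitrary body $C$. Let $\ell_m$ and $v_m$ be the ratios of length and volume after $m$ steps, and put $X_m=\ell_m^d/v_m$. Let $\delta_m$ be the largest $\delta$ such that $C_m$ contains a translate of $\delta C$. For $m=1$ this is the relative depth of the cap. In this section we set
$$\omega_m=\left(X_m^2\,\ell_m/\delta_m\right)^\theta v_m^{-b}.$$
This weight is submultiplicative along the chain, and $(\Psi_m/\Psi_0)^\theta v_m^{-b}\le\omega_m$.

Apply (8) with $s=d-1$. The triple $(v_1,\ell_1,\delta_1)$ lies in the dyadic box at $(v,\lambda,\delta)$ with probability $\lesssim v^2\delta/\lambda^2$. Therefore
$$E\omega_1\lesssim\sum_{v,\lambda,\delta}v^{2-2\theta-b}\,\delta^{1-\theta}\,\lambda^{(2d+1)\theta-2}<\infty, \tag{12}$$
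uniformly in $C$. All three exponents are positive, so the same holds for a slightly higher power of $\omega_1$.

*Step 2: degenerate shapes.* We show that there are $R_*$ and $m_*$ such that every body with $R\ge R_*$ has $E\omega_m<1/2$ for some $m\le m_*$.

To include infinitely thin bodies, define a *state* as a pair $(C,A)$, where $A$ is a nonzero $d\times d$ matrix. Cracks have normals $A^{\mathsf T}u$, with $u$ of law $\nu$, and the length of $C$ is the diameter of $AC$. For invertible $A$ this is the original process in the body $AC$.

By an affine change of coordinates and a rescaling of $A$, we may assume that the John ellipsoid of $C$ is the unit ball and that $\|A\|=1$. Such states form a compact set. Let $1=\sigma_1\ge\dots\ge\sigma_d$ be the singular values of $A$ in this normalization.

Almost surely $A^{\mathsf T}u\ne0$. So $\omega_m$ is continuous at each state for almost every choice of the variables $(u,v)$. By Fatou's lemma, (12) and its higher-power version extend to singular $A$. Uniform integrability then makes $E\omega_m$ a continuous function of the state.

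We prove the following statement by induction on $k=0,\dots,d-1$.

> $(H_k)$ There are $\epsilon_k>0$ and $m_k$ such that every state with $\sigma_{k+1}\le\epsilon_k$ has $E\omega_m<1/2$ for some $m\le m_k$.

The case $k=0$ is vacuous, and $k=d-1$ is our goal. Assume $(H_{k-1})$. By compactness and continuity, it suffices to find one such $m$ for each state of rank at most $k$. The induction hypothesis covers ranks below $k$.

Fix a state $(C,A)$ of rank $k$. For the rest of this step, constants may depend on it. Apply Lemma 2 to the weight $\omega_m$, with $B$ the set of states having $\sigma_k>\epsilon_{k-1}$. It remains to prove that $\sum_mE[\omega_m;B]<\infty$, since then $E\omega_m\to0$.

Let $\Pi$ be the orthogonal projection onto $(\ker A)^\perp$. All normals lie in this subspace, so $C_m=C\cap\Pi^{-1}(\Pi C_m)$. On $B$, the set $\Pi C_m$ contains a $k$-dimensional ball of radius $\gtrsim\ell_m$. Shrink $C$ by a factor $c\ell_m$ toward one of its points that projects to the center of this ball. For small $c$ the copy projects into the ball, and so it lies in $C_m$. Thus
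$$\delta_m\gtrsim\ell_m,\qquad v_m\gtrsim\ell_m^d.$$

Let $D$ be the distance from the tagged point $\xi$ to the boundary of $C$. Then $C_m$ also contains the ball of radius $D$ about $\xi$ in $\xi+\ker A$. Convexity gives $v_m\gtrsim\ell_m^kD^{d-k}$. Since $k<d$, we find $X_m\lesssim\min(1,\ell_m/D)$. Hence, on $B$,
$$\omega_m\lesssim X_m^{1/4}v_m^{-b}\lesssim D^{-1/4}\,v_m^{1/(4d)-b}.$$
Here $b<1/(4d)$, and $ED^{-1/2}<\infty$ because $\xi$ is uniform. By the Cauchy–Schwarz inequality the means decay geometrically. This proves $(H_k)$.

*Step 3: a moment bound at each scale.* Let $f(y)=\min(y^b,y^{-b})$, so that $f(vy)\le v^{-b}f(y)$. Apply Lemma 2 to $W=\Psi^\theta f(V/V_*)$ with $B=\{R<R_*\}$, where $\Psi$ is bounded. The points $-\ln V_m$, $m\ge1$, form a Poisson process of intensity 2. So $\sum_mEf(V_m/V_*)\le1+2\int_0^\infty f(y)\,dy/y$. We obtain
$$\sum_mE\left[\Psi_m^\theta f(V_m/V_*)\right]\lesssim1\qquad\text{uniformly in }V_*>0. \tag{13}$$

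*Step 4: needles.* We need two facts about a single crack, for which we write $X=\ell^d/v$. The first is
$$E\left[\ell^{-1/2};\ X>y\right]\lesssim\rho\,y^{-\gamma}\qquad\text{for }y\ge4^d. \tag{14}$$

Let $e$ be the longest John axis, and put $u_e=|\langle u,e\rangle|$. Every chord of $C$ has a component of at most $c_1\rho L$ orthogonal to $e$. The width in direction $u$ is thus at most $L(u_e+c_1\rho)$. If $X>4^d$, then $\delta<\ell/4$ by (7). When $\ell>2c_1\rho$, projecting a diameter of the cap onto $u$ gives
$$\frac\ell2\,u_e-c_1\rho\le\frac\ell4\,(u_e+c_1\rho).$$
So the width is $\lesssim L\rho/\ell$. The same bound is trivial when $\ell\le2c_1\rho$.

By (7), the depth of the cap is now $\lesssim L(\rho/\ell)(v/\ell)^{1/(d-1)}$. Given $v$, Eq. (8) bounds the probability that $X>y$ and $\ell\approx\lambda$ by a constant times $\rho\lambda^{-3}(v/\lambda)^{1/(d-1)}$. Integrating against $2v\,dv$ over $v<(2\lambda)^d/y$ gives $\rho\lambda^{2d-2}y^{-\gamma}$, up to a constant. Multiplying by $\lambda^{-1/2}$ and summing over $\lambda$ proves (14).

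The second fact is that there are $\rho_*>0$ and $c_2<1$ such that
$$E\left[\max(X,X^4)\,\ell^{-1/2};\ X\le4^d\right]\le c_2\qquad\text{for }\rho\le\rho_*. \tag{15}$$
By (7) the integrand is $\lesssim v^{-1/2}$. By compactness and dominated convergence, it suffices to bound $E[\max(X,X^4)\ell^{-1/2}]$ uniformly below 1 for states of rank one.

In such a state all cracks are parallel and $\ell=\delta$, so $X\le1$. Let $\ell_v$ be the length fraction of the left piece when its volume fraction is $v$. The expectation equals
$$\int_0^1\left[\ell_v^{\,d-1/2}+(1-\ell_v)^{d-1/2}\right]dv.$$
This is uniformly below 1, because $d-1/2>1$ and $v/d\le\ell_v\le1-(1-v)/d$.

*Step 5: the tail.* Fix $x$ and $t$, and put $y=tx^d$. Define
$$\chi=(x/L)^{1/2}\,\mathbf 1_{L\ge x},\qquad\Phi=\varphi(G/y)\,\chi.$$
A crack multiplies $G$ by $X$, and multiplies $\chi$ by at most $\ell^{-1/2}$. We claim that
$$E[\Phi_{m+1}\mid C_m]\le c_2\Phi_m+c\,\rho_m(G_m/y)^\gamma\chi_m. \tag{16}$$
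There are three cases.

- If $X\le4^d$ and $\rho_m\le\rho_*$, use $\varphi(Xg)\le\max(X,X^4)\varphi(g)$ and (15). This gives the first term.
- If $X\le4^d$ and $\rho_m>\rho_*$, use $\varphi(g)\le g^\gamma$. The contribution is absorbed in the second term.
- If $X>4^d$, apply (14) on dyadic ranges of $X$. Since $1<\gamma<4$, we have $\sum_{j\in\mathbb Z}2^{-j\gamma}\varphi(2^jg)\lesssim g^\gamma$. This again gives the second term.

The second term is controlled by (13). Indeed, $\rho\lesssim R^{d-2}/G$ and $\Psi\lesssim R^{2d-1}$, so
$$\rho\,G^\gamma\le\rho^{1/(d-1)}G^\gamma\lesssim\Psi R^{-1/(d-1)}\lesssim\Psi^{1-\kappa}.$$
Also $\chi\le f(L^d/x^d)\lesssim G^bf(V/x^d)$ and $G^b\lesssim\Psi^{b/2}$. Hence $\rho G^\gamma\chi\lesssim\Psi^\theta f(V/x^d)$. Summing (16) over $m$, and using $\Phi_0\lesssim y^{-\gamma}$, we obtain $\sum_mE\Phi_m\lesssim y^{-\gamma}$.

Finally, $G/y=(L/x)^d/(tV)$, so $\Phi\ge\varphi(1/tV)\,\mathbf 1_{L\ge x}$. Lemma 1 gives $N(x,t)\lesssim ty^{-\gamma}$, the upper bound in (10).

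### Lower bound

Consider a fragment with $1\le V\le2$ and $L\le A$, where $A$ is a constant on which the estimates may now depend. Its inradius is $\gtrsim1$. We show that after a large time $T$ it contains a fragment of length at least $c_A>0$ with probability $\gtrsim T^{1-\gamma}$.

Choose $d-1$ linearly independent unit vectors in a small spherical cap on which the density of $\nu$ is bounded below. With probability $\gtrsim1$, within unit time, $d-1$ successive cracks have normals $n_i$ close to these vectors and pass close to the center of the largest inscribed ball. They produce a piece
$$Q=C\cap\{f_1\ge0,\dots,f_{d-1}\ge0\},\qquad f_i(z)=\langle n_i,z-z_0\rangle.$$
This piece has volume $\gtrsim1$. It has an edge of length at least $c_A$ through $z_0$, along a unit vector $e$.

Put $w=T^{-1/(d-1)}$. With probability $\gtrsim w$, the next crack in $Q$ is a level set of a function
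$$g(z)=\sum_{i<d}a_if_i(z)+a_d\langle e,z-z_0\rangle,\qquad1\le a_i\le2\ \ (i<d),\quad|a_d|\le w.$$
The set $Q\cap\{g\le Aw\}$ contains the edge and lies in the region $0\le f_i\le2Aw$. Its volume is therefore at most $c_3w^{d-1}=c_3/T$.

With probability $\gtrsim1/T$, the crack cuts off a cap on this side with volume between $c_3/T$ and $2c_3/T$. That cap contains the edge. With probability $\gtrsim1$ it is formed before time 2 and survives until time $T$. The total probability is $\gtrsim w/T=T^{1-\gamma}$, as claimed.

At a large time $t_0$, the law of large numbers for Poisson spacings gives $(e^{-1}-e^{-2}+o(1))t_0$ fragments with $1\le t_0V\le2$. By the upper bound in (10), the mean number of fragments with $L>At_0^{-1/d}$ is at most $cA^{-d\gamma}t_0$, with $c$ independent of $A$. So with probability $1-O(A^{-d\gamma})-o(1)$, at least $t_0/10$ fragments rescale to the type just considered.

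These fragments evolve independently. If $t/t_0$ exceeds a large constant, then at time $t$ each of them contains a fragment of length at least $c_At_0^{-1/d}$ with probability $\gtrsim(t/t_0)^{1-\gamma}$. Therefore
$$N\big(c_At_0^{-1/d},\,t\big)\gtrsim t_0^\gamma\,t^{1-\gamma}.$$
This is the lower bound in (10) when $x$ exceeds a constant multiple of $t^{-1/d}$. Monotonicity in $x$ covers the rest of the range. Eq. (11) follows from $M_n=n\int x^{n-1}N(x,t)\,dx$, using $N\le1+t$ for $x<t^{-1/d}$ and $N=0$ for $x>L(K)$.

It remains to locate the longest fragment. The upper bound in (10) gives
$$P\left(L_{\max}\ge zt^{-1/(2d-1)}\right)\lesssim z^{-d\gamma}.$$
In the other direction, take $t_0=zt^{d/(2d-1)}$ in the construction above. Independence gives
$$P\left(L_{\max}<c_Az^{-1/d}t^{-1/(2d-1)}\right)\le O(A^{-d\gamma})+e^{-c_A'z^\gamma}+o(1).$$
Choosing first $A$ and then $z$ large completes the proof of Theorem 3. ∎

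In conclusion, failure of simple scaling does not require rectangular fragments: it occurs for every distribution of crack orientations. A preferred direction in the plane gives the curved spectrum (9). A continuous density gives the piecewise linear spectrum $\zeta(n)=\min(n/d,\gamma)$, whose anomaly is invisible in the mean length but sets the size of the longest fragment. We have not determined the amplitudes. The full spectrum also remains open for irregular distributions without atoms, for general singular distributions when $d\ge3$, and for randomly rotated versions of the cross-shaped cracks of [2].
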